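\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\pv}{\mathrm{p.v.}\!}

\title[Density uniqueness for the elastic wave equation]{A short proof of density uniqueness for the linear elastic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Zhai's theorem that, for known wavespeeds and under the strictly convex foliation condition, boundary measurements determine the density of a three-dimensional isotropic elastic body. An integral identity reduces the problem to a weighted ray transform, whose injectivity we prove directly by a maximum principle.
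\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, filled with an isotropic elastic material. The displacement $u$ obeys
\[
Pu=\rho\,\partial_t^2u-\nabla\cdot\sigma(u)=0,\qquad \sigma(u)=\lambda(\nabla\cdot u)I+\mu(\nabla u+\nabla u^T),
\]
where $\lambda,\mu,\rho\in C^\infty(\overline\Omega)$ satisfy $\mu>0$, $3\lambda+2\mu>0$ and $\rho>0$. Given $f\in C_c^\infty((0,T)\times\partial\Omega)$, let $u$ solve
\[
\begin{cases}
Pu=0&\text{in }\Omega_T=(0,T)\times\Omega,\\
u=f&\text{on }(0,T)\times\partial\Omega,\\
u=\partial_tu=0&\text{at }t=0.
\end{cases}
\]
The measurements are encoded in the Dirichlet-to-Neumann map $f\mapsto\sigma(u)\nu|_{(0,T)\times\partial\Omega}$, with $\nu$ the outer unit normal. We regard the wavespeeds
\[
c_P=\sqrt{(\lambda+2\mu)/\rho},\qquad c_S=\sqrt{\mu/\rho}
\]
as known, and so denote this map by $\Lambda_\rho$.

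Shear waves follow the geodesics of $g_S=c_S^{-2}g_E$, where $g_E$ is the Euclidean metric. As in \cite{Z}, a function $h\in C^\infty(\overline\Omega)$ is called \emph{strictly convex} if its level sets are. Explicitly, after replacing $h$ by $-h$ if necessary, $\operatorname{Hess}_{g_S}h(\theta,\theta)>0$ whenever $\theta\ne0$ and $\mathrm dh(\theta)=0$. The existence of such a function is the strictly convex foliation condition.

The wavespeeds were recovered by Rachele \cite{R2} for simple metrics, and by Stefanov, Uhlmann and Vasy \cite{SUV} under the foliation condition. Rachele \cite{R3} and Bhattacharyya \cite{B} then obtained the density from $P$-waves, with a restriction on the set where $\lambda=2\mu$. These works start from the following boundary determination, which is the only result on inverse problems that we use.

\begin{proposition}[\cite{R1}]\label{boundary}
If two triples $(\lambda,\mu,\rho)$ as above have the same Dirichlet-to-Neumann map on $(0,T)$, then they agree to infinite order on $\partial\Omega$.
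\end{proposition}

Zhai \cite{Z} removed the restriction by using $S$-waves. His proof computes their subprincipal amplitude in ray coordinates and reads off, at the boundary, the transverse ray transform of a tensor whose top order part is
\begin{equation}\label{top}
\Delta\log\sqrt\rho\;I+2\nabla^2\log\sqrt\rho .
\end{equation}
It then applies the injectivity of that transform, proved in \cite{UZ1,UZ2} with the scattering pseudodifferential calculus, and ends with unique continuation for a fourth order elliptic equation. The recent preprint \cite{DDDZ} obtains a stronger conclusion, without convexity, by a much longer argument that combines boundary control with complex geometrical optics at a fixed frequency.

We keep Zhai's idea that $S$-waves detect \eqref{top}, and replace each of these steps. An integral identity produces the ray transform from the leading terms of a wave and of its divergence, so that we need neither a formula for the subprincipal amplitude nor an analysis of reflections. Next, the unknown is a Hessian, so its components along a geodesic integrate to zero automatically. Together with the transverse components, they give a ray transform whose weight is invertible at the base point. Finally, we prove that such a transform is injective by looking at the maximum of a weighted absolute value. The Hessian then vanishes, and no unique continuation is needed.

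In this way we prove the main theorem of \cite{Z} under its original hypotheses.

\begin{theorem}\label{main}
Let $c_P$ and $c_S$ be given. Suppose that $\partial\Omega$ is strictly convex for $g_S$, that $(\overline\Omega,g_S)$ carries a strictly convex function, and that every geodesic of $(\overline\Omega,g_S)$ has length less than $T$. Then $\Lambda_{\rho_1}=\Lambda_{\rho_2}$ implies $\rho_1=\rho_2$ in $\overline\Omega$.
\end{theorem}

\begin{remark}
Several ingredients are borrowed. Conjugation by $\sqrt\rho$ is the Liouville substitution, as in \cite{SU}. Testing an integral identity with concentrated waves is standard for scalar equations \cite{RS,OSSU}, and elastic Gaussian beams appear in \cite{UZ3}. Proposition \ref{weighted} below is a variant of the theorems of Uhlmann and Vasy \cite{UV} and of Paternain, Salo, Uhlmann and Zhou \cite{PSUZ}. The exponential weight and the averaging over almost tangent geodesics come from \cite{UV,V}. We replace the pseudodifferential inversion in those papers by the familiar maximum principle for operators of fractional Laplacian type. We know of no earlier use of this principle for that purpose. Unlike \cite{UV,PSUZ}, we treat only smooth functions and prove no stability estimate.
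\end{remark}

Section \ref{beams} provides the special solutions, Section \ref{ray} treats the weighted ray transform, and Section \ref{final} proves Theorem \ref{main}. The three computational lemmas are proved in the appendix.

\section{Gaussian beam solutions}\label{beams}
Write
\[
g=g_S,\qquad b=c_S^2,\qquad \kappa=c_P^2-c_S^2>0,\qquad \psi=\log\sqrt\rho,\qquad p=\nabla\psi .
\]
Extend $b,\kappa,\rho$ to smooth positive functions on $\R^3$, constant outside a compact set. The operators $\nabla,\nabla^2,\Delta$ are Euclidean, the dot product is complex bilinear, and $p\otimes^sq=\frac12(p\otimes q+q\otimes p)$.

\begin{lemma}\label{conj}
Let $Lv=\rho^{-1/2}P(\rho^{-1/2}v)$, and let $\Box=\partial_t^2-\nabla\cdot b\nabla$ act componentwise. Then
\begin{equation}\label{L}
Lv=\Box v-\nabla(\kappa\nabla\cdot v-q\cdot v)-q\,\nabla\cdot v+Wv,
\end{equation}
where $q=(\kappa-2b)p-\nabla b$ and
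\[
W=b(\Delta\psi\,I+2\nabla^2\psi)+(\nabla b\cdot p+b|p|^2)I+\kappa\,p\otimes p+2p\otimes^s\nabla b+\nabla^2b .
\]
\end{lemma}

In particular $L$ is real and formally self-adjoint.

All geodesics have unit speed for $g$. A \emph{ray} is a maximal geodesic segment $\gamma:[t_-,t_+]\to\overline\Omega$ that meets $\Omega$. Since $\partial\Omega$ is strictly convex, only the endpoints of a ray lie on $\partial\Omega$. Beyond them the geodesic stays outside $\overline\Omega$ for a time that is bounded below independently of the ray.

The covector $\xi=\dot\gamma/b$ satisfies $|\xi|^2=1/b$ and Hamilton's equation $\dot\xi=-\nabla b/(2b)$. Hence the equation
\begin{equation}\label{pol}
\dot\eta=\tfrac12(\nabla b\cdot\eta)\,\xi
\end{equation}
preserves $\xi\cdot\eta$. We call a real solution with $\xi\cdot\eta=0$ a \emph{polarization}. Its Euclidean length is constant. (This is Rytov's law: $c_S\eta$ is parallel for $g$.)

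\begin{lemma}\label{beam}
Let $\gamma$ be a ray with $[t_-,t_+]\subset(0,T)$, and let $\eta$ be a polarization with $|\eta|=1$. There are vector functions $G_\tau$, bounded in $L^2(\Omega_T)$ and independent of $\rho$, with the following properties as $\tau\to\infty$.

\textup{(i)} For every continuous matrix function $N$ on $\overline\Omega$,
\[
\int_{\Omega_T}NG_\tau\cdot\overline{G_\tau}\dd x\dd t\longrightarrow\int_\gamma N\eta\cdot\eta\dd t .
\]

\textup{(ii)} The equation $Lv=0$ has solutions $v\in C^\infty(\overline{\Omega_T})$ that vanish near $t=0$, have boundary values in $C_c^\infty((0,T)\times\partial\Omega)$, and satisfy
\[
v=G_\tau+o(1),\qquad\nabla\cdot v=Y\cdot G_\tau+o(1)\qquad\text{in }L^2(\Omega_T),
\]
where $Y=(q-\nabla b)/\kappa$. The same holds with $t=T$ in place of $t=0$.
\end{lemma}

\section{Weighted ray transforms and a maximum principle}\label{ray}
Let $\gamma_{x,\theta}$ be the geodesic with $\gamma(0)=x$ and $\dot\gamma(0)=\theta$, where $|\theta|_g=1$. We keep the geometric hypotheses of Theorem \ref{main}.

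\begin{proposition}\label{weighted}
Let $E(x,\theta,t)$ be a smooth real $n\times n$ matrix function with $E(x,\theta,0)=I$, and let $F\in C^\infty(\R^3;\R^n)$ vanish outside $\Omega$. If
\begin{equation}\label{data}
\int_{t_-}^{t_+}E(x,\theta,t)F(\gamma_{x,\theta}(t))\dd t=0
\end{equation}
for all $x\in\Omega$ and all $\theta$, the integral being taken over the ray through $(x,\theta)$, then $F=0$.
\end{proposition}

The model for the proof is the Euclidean plane. There the average of the line integrals of $f$ through a point is a multiple of $|y|^{-1}*f$. The Laplacian of this convolution at $0$ is $\pv\int(f(y)-f(0))|y|^{-3}\dd y$, which cannot vanish at a maximum of a nonconstant $f$. We use a thin cone in place of the plane.

\begin{proof}
Replacing $h$ by a multiple of $e^{Ch}$ with $C$ large and extending it, we may assume that $\operatorname{Hess}_gh\ge2g$ in a neighborhood of $\overline\Omega$. Fix $\delta>0$ so small that the balls of radius $4\delta$ centered in $\overline\Omega$ are geodesically convex and lie in this neighborhood, and that a continued ray stays outside $\overline\Omega$ for time $4\delta$. Replacing $E$ by $\frac12(E(x,\theta,t)+E(x,-\theta,-t))$ preserves \eqref{data}. We may therefore write $E=E(x,t\theta)$.

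\smallskip
\emph{Step 1. Rescaling at a maximum.} Suppose $F\ne0$, and put $m=\max_{\operatorname{supp}F}h$. For small $\epsilon>0$, let $z\in\Omega$ be a maximum point of $e^{h/\epsilon^3}|F|$. Then $h(z)\to m$ as $\epsilon\to0$. Take normal coordinates centered at $z$ in which $\mathrm dh(z)=c\dd x_3$. The center and frame of these coordinates range over a compact set, so $c$ is bounded and the constants below are independent of $\epsilon$. Set
\[
D=\operatorname{diag}(\epsilon,\epsilon,\epsilon^3),\qquad f(y)=F(Dy)/|F(z)|,\qquad e=f(0),
\]
so that $|e|=1$, and
\[
r=(y_1^2+y_2^2)^{1/2},\qquad\mathcal C=\{y:|y_3|\le r\le\delta/\epsilon\}.
\]
Convexity along geodesics from $z$ gives $h(Dy)\ge h(z)+c\epsilon^3y_3+\epsilon^2r^2$. By the choice of $z$,
\begin{equation}\label{spike}
|f(y)|\le\exp(-cy_3-r^2/\epsilon)\qquad\text{on }\mathcal C .
\end{equation}

\smallskip
\emph{Step 2. Averaging.} Consider a geodesic that starts at a point $x$ sufficiently close to $z$, with direction $\theta$ parallel to a vector of $D\mathcal C$. Then $h(x)=m+o(1)$ and $\mathrm dh(\theta)=o(1)$ as $\epsilon\to0$. Both on the ray and for $|t|\le2\delta$ we have
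\[
h(\gamma_{x,\theta}(t))\ge h(x)+t\dd h(\theta)+t^2,
\]
and for small $\epsilon$ this exceeds $m$ when $|t|\ge\delta/2$. Hence $f$ vanishes near the rim $\mathcal C\cap\{r=\delta/\epsilon\}$, and \eqref{data} holds with the integral taken over any interval between $[-\delta/2,\delta/2]$ and $[-2\delta,2\delta]$.

Put $X(y,v)=D^{-1}\exp_{Dy}(Dv)$. Let $k$ be continuous away from $0$, even, and homogeneous of degree $-2$. Polar coordinates in $v$ then express
\[
A_kf(y):=\int_{\mathcal C}k(v)E(Dy,Dv)f(X(y,v))\dd v
\]
as a superposition of the integrals just described. So $A_kf=0$ near $y=0$.

With $s=y_3/r$, $\alpha(s)=(1-s^2)_+^4$ and $\beta(s)=\frac1{10}(1-s^2)_+^5-s^2\alpha(s)$, we choose
\[
k_1=k_2=r^{-2}\alpha(s),\qquad k_3=r^{-2}\beta(s).
\]
Since $\beta''=-(3\alpha+5s\alpha'+s^2\alpha'')$, we have away from the origin
\begin{equation}\label{K}
\sum_{j=1}^3\partial_j^2k_j=r^{-4}\big((2+s\partial_s)^2\alpha+\beta''\big)=r^{-4}\alpha(s)=:K\ge0 .
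\end{equation}
Define $\mathcal Af=\sum_j\partial_{y_j}^2(A_{k_j}f)(0)$. For our function $f$ this is zero.

Fix an even cutoff $0\le\zeta\le1$, equal to $1$ for $|y|\le2$ and supported in $|y|\le3$. A principal value means the limit, as $\varrho\to0$, of the integral with the extra factor $1-\zeta(y/\varrho)$.

\begin{lemma}\label{kernel}
There is a matrix function $H$ on $\mathcal C$ with $|H|\le C\sqrt K\,(r^{-1}+r^2)$ such that every smooth $f$ vanishing near the rim of $\mathcal C$ satisfies
\[
\mathcal Af=\pv\int_{\mathcal C}(KI+H)\big(f-\zeta f(0)\big)\dd y+O(|f(0)|),
\]
uniformly in $\epsilon$.
\end{lemma}

\emph{Step 3. Positivity.} Take the scalar product of $\mathcal Af=0$ with $e$. For $r\ge1$ the matrix $KI+H$ is bounded, so by \eqref{spike} this region contributes $O(1)$. On $\mathcal C_1=\mathcal C\cap\{r<1\}$ we have $\zeta=1$ and $|H|\le C\sqrt K/r$, and $r^{-2}$ is integrable there. Therefore
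\[
\pv\int_{\mathcal C_1}K(1-e\cdot f)\dd y\le C+C\int_{\mathcal C_1}\frac{\sqrt K}{r}|f-e|\dd y\le C'+\frac12\int_{\mathcal C_1}K|f-e|^2\dd y .
\]
The last integral is finite because $f(0)=e$. Since $2(1-e\cdot f)-|f-e|^2=1-|f|^2$, we obtain
\[
\pv\int_{\mathcal C_1}K(1-|f|^2)\dd y\le2C'.
\]
As $K$ is even, we may replace $|f|^2$ by its even part. By \eqref{spike}, this is at most $\cosh(2cy_3)e^{-2r^2/\epsilon}\le e^{-r^2/\epsilon}$ for small $\epsilon$. Thus
\[
\int_{\mathcal C_1}K\,\big(1-e^{-r^2/\epsilon}\big)\dd y\le2C'.
\]
As $\epsilon\to0$, the left side increases to
\[
\int_{\mathcal C_1}K\dd y=2\pi\int_{-1}^1\alpha(s)\dd s\int_0^1r^{-2}\dd r=\infty,
\]
a contradiction.
\end{proof}

\begin{remark}
Convexity of $h$ was used only near $\{h\ge m\}$. So the lowest level set of $h$ may be degenerate, provided that it has empty interior, as is allowed in some versions of the foliation condition.
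\end{remark}

\section{$S$-waves and the proof of Theorem \ref{main}}\label{final}
Suppose $\Lambda_{\rho_1}=\Lambda_{\rho_2}$, and attach the index $j$ to the objects built from $\rho_j$. By Proposition \ref{boundary} we can choose the two extensions equal outside $\Omega$. Then
\[
w=\psi_1-\psi_2
\]
is smooth on $\R^3$ and vanishes outside $\Omega$. Put $\widetilde q=q_1-q_2=(\kappa-2b)\nabla w$ and $\widetilde W=W_1-W_2$.

Let $\gamma$ be a ray and $\eta$ a unit polarization. The length of $\gamma$ is less than $T$, so we can shift its parameter interval into $(0,T)$. Lemma \ref{beam} gives solutions of $L_jv_j=0$, with $v_1$ vanishing near $t=0$ and $v_2$ near $t=T$.

Let $u$ solve $P_2u=0$ with zero initial data and the same boundary values as $u_1=\rho_1^{-1/2}v_1$. By hypothesis $u$ and $u_1$ have the same traction. The Lam\'e parameters agree on $\partial\Omega$ and $\mu I+(\lambda+\mu)\nu\otimes\nu$ is invertible, so $u$ and $u_1$ also have the same normal derivative. Thus $v_1-\rho_2^{1/2}u$ has zero Cauchy data on $(0,T)\times\partial\Omega$ and at $t=0$, and $L_2$ maps it to $(L_2-L_1)v_1$. Green's formula and \eqref{L} give
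\[
0=\int_{\Omega_T}(L_1-L_2)v_1\cdot\overline{v_2}
=\int_{\Omega_T}\Big(\widetilde Wv_1\cdot\overline{v_2}-(\widetilde q\cdot v_1)\nabla\cdot\overline{v_2}-(\widetilde q\cdot\overline{v_2})\nabla\cdot v_1\Big).
\]
Letting $\tau\to\infty$, we find
\begin{equation}\label{transverse}
\int_\gamma N\eta\cdot\eta\dd t=0,\qquad N=\widetilde W-\widetilde q\otimes^s(Y_1+Y_2).
\end{equation}
By homogeneity this holds for all polarizations. Apart from $b(\Delta\psi\,I+2\nabla^2\psi)$, the matrix $W$ is a polynomial in $p$, and $p_1-p_2=\nabla w$. Hence
\[
N=b\big((\operatorname{tr}F)I+2F\big)+B(\nabla w),\qquad F=\nabla^2w,
\]
where $B$ is a linear map from vectors to symmetric matrices that depends smoothly on $x$.

We now bring \eqref{transverse} into the form \eqref{data}. Along $\gamma=\gamma_{x,\theta}$, let $U(t)$ be the matrix whose columns solve \eqref{pol}, with $U(0)=\Pi$ the orthogonal projection onto $\theta^\perp$. Every linear combination of these columns is a polarization, so $\int_\gamma U^TNU\dd t=0$. Define a linear map $\mathcal B_t$ on vectors $a\in\R^3$ by $\mathcal B_t(a)=\int_0^tU^TB(a)U\dd t'$. We have $\frac{\mathrm d}{\mathrm dt}\nabla w(\gamma)=F\dot\gamma$, and $\nabla w$ vanishes at both ends of the ray. Integrating by parts, we get
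\[
\int_\gamma\Big(b\,U^T\big((\operatorname{tr}F)I+2F\big)U-\mathcal B_t(F\dot\gamma)\Big)\dd t=0,\qquad\int_\gamma F\dot\gamma\dd t=0 .
\]
Write this pair as $\int_\gamma\mathcal E(x,\theta,t)F\dd t=0$, where $\mathcal E$ is smooth and acts on the six-dimensional space of symmetric matrices. Its value at $t=0$ is
\[
\mathcal E_0F=\Big(b\,\Pi\big((\operatorname{tr}F)I+2F\big)\Pi,\ F\theta\Big).
\]
This map is injective. Indeed, if $\mathcal E_0F=0$, then $F=\Pi F\Pi$ and $(\operatorname{tr}F)\Pi+2F=0$. Taking the trace gives $4\operatorname{tr}F=0$, and so $F=0$.

Proposition \ref{weighted} therefore applies with $E=(\mathcal E_0^T\mathcal E_0)^{-1}\mathcal E_0^T\mathcal E$, and yields $\nabla^2w=0$ on $\R^3$. Since $w$ has compact support, $w=0$. Hence $\rho_1=\rho_2$, and Theorem \ref{main} is proved.\qed

\appendix
\section{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{conj}]
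Let $\partial_j^\pm=\rho^{\mp1/2}\partial_j\rho^{\pm1/2}=\partial_j\pm p_j$. Since $\lambda=\rho(\kappa-b)$ and $\mu=\rho b$, we have, summing over $j$,
\[
(\partial_t^2v-Lv)_i=\partial_i^+\big((\kappa-b)\partial_j^-v_j\big)+\partial_j^+(b\,\partial_j^-v_i)+\partial_j^+(b\,\partial_i^-v_j).
\]
By the product rule, the three terms are the $i$th components of
\begin{gather*}
\nabla\big((\kappa-b)(\nabla\cdot v-p\cdot v)\big)+(\kappa-b)(\nabla\cdot v-p\cdot v)\,p,\\
\partial_j(b\,\partial_jv)-(b\Delta\psi+\nabla b\cdot p+b|p|^2)\,v,\\
\nabla(b\nabla\cdot v+\widehat p\cdot v)-\widehat p\;\nabla\cdot v-(\nabla^2b+2b\nabla^2\psi+2p\otimes^s\nabla b+b\,p\otimes p)\,v,
\end{gather*}
where $\widehat p=\nabla b+bp$. Add them and use $q=(\kappa-b)p-\widehat p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{beam}]
Continue $\gamma$ to a slightly larger closed interval in $(0,T)$, so that the added part lies outside $\overline\Omega$. Let $\Gamma=\{(t,\gamma(t))\}$, and write $\equiv$ for equality to infinite order on $\Gamma$. We use the classical Gaussian beam phase for the scalar wave equation \cite{Ra,KKL}. This is a smooth complex function $\varphi$ near $\Gamma$ such that $\varphi_t^2\equiv b\nabla\varphi\cdot\nabla\varphi$ and
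\[
\varphi=0,\qquad\varphi_t=-1,\qquad\nabla\varphi=\dot\gamma/b,\qquad\operatorname{Im}\nabla^2\varphi>0\qquad\text{on }\Gamma .
\]
Put $\xi=\nabla\varphi$ and $\Pi=I-\xi\otimes\xi/(\xi\cdot\xi)$. By \eqref{L}, $e^{-\ii\tau\varphi}Le^{\ii\tau\varphi}=(\ii\tau)^2R+\ii\tau Q+L$, where $R\ba\equiv-\kappa(\xi\cdot\ba)\xi$. If $\xi\cdot\ba$ vanishes identically, then
\[
Q\ba=\mathcal T\ba-(\kappa\nabla\cdot\ba-q\cdot\ba)\,\xi,\qquad\mathcal T=2\varphi_t\partial_t-2b\,\xi\cdot\nabla+\Box\varphi .
\]
On $\Gamma$ we have $\mathcal T=-2\frac{\mathrm d}{\mathrm dt}+\Box\varphi$. In a frame of $\xi^\perp$, an equation $\Pi\mathcal T\ba\equiv\Pi\mathbf f$ for $\ba=\Pi\ba$ is therefore a sequence of linear ordinary differential equations for the Taylor coefficients in $x-\gamma(t)$. By Borel's lemma it has a smooth solution.

Choose $\ba_0=\Pi\ba_0$ with $\Pi\mathcal T\ba_0\equiv0$. By \eqref{pol} we can take $\ba_0=A\eta$ on $\Gamma$, where $2\dot A=(\Box\varphi)A$ and $A\ne0$. Neither $\varphi$ nor $\ba_0$ involves $\rho$. Next we solve
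\[
R\ba_1+Q\ba_0\equiv0,\qquad R\ba_2+Q\ba_1+L\ba_0\equiv0 .
\]
The first equation determines $(I-\Pi)\ba_1$. The projection by $\Pi$ of the second is a transport equation of the above kind for $\Pi\ba_1$, and its remaining component determines $\ba_2$ as a multiple of $\xi$.

With $d=\xi\cdot\ba_1+\nabla\cdot\ba_0$, the first equation reads $\mathcal T\ba_0\equiv(\kappa d-q\cdot\ba_0)\xi$. On $\Gamma$ its left side is $-2A\dot\eta=-(\nabla b\cdot\ba_0)\xi$. Therefore
\begin{equation}\label{div}
d=Y\cdot\ba_0\qquad\text{on }\Gamma .
\end{equation}

Cut the amplitudes off to a tube around $\Gamma$, so thin that $\operatorname{Im}\varphi\ge c_0|x-\gamma(t)|^2$ in it for some $c_0>0$ and that its two ends miss $\overline\Omega$. Set
\[
G_\tau=\tau^{3/4}e^{\ii\tau\varphi}\ba_0,\qquad v_\tau=\tau^{3/4}e^{\ii\tau\varphi}\big(\ba_0+(\ii\tau)^{-1}\ba_1+(\ii\tau)^{-2}\ba_2\big).
\]
For $x\in\overline\Omega$ these functions extend by zero to all $t\in[0,T]$. In the tube, the $L^2_x$ norm of $\tau^{3/4}e^{\ii\tau\varphi}|x-\gamma(t)|^l$ is $O(\tau^{-l/2})$. Together with \eqref{div}, this gives
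\[
Lv_\tau=O(\tau^{-1}),\qquad v_\tau=G_\tau+O(\tau^{-1}),\qquad\nabla\cdot v_\tau=Y\cdot G_\tau+O(\tau^{-1/2})
\]
in $L^2_x$, uniformly in $t$. Solve $Lv'=-Lv_\tau$ in $\Omega_T$ with zero boundary values and zero Cauchy data at $t=0$, or at $t=T$. The source vanishes near both times, so $v'$ is smooth. The standard energy estimate for $P$ gives $\|v'\|_{H^1(\Omega_T)}=O(\tau^{-1})$. Then $v=v_\tau+v'$ satisfies (ii).

For fixed $t$, the substitution $x=\gamma(t)+\tau^{-1/2}y$ shows that $G_\tau\otimes\overline{G_\tau}\dd x$ converges to $\omega(t)\,\eta\otimes\eta\,\delta_{\gamma(t)}$ for some $\omega(t)>0$. It also shows that
\[
\tau^{-1}\operatorname{Im}\int_{\R^3}\partial_tv_\tau\cdot\overline{v_\tau}\dd x\longrightarrow-\omega(t).
\]
Since $L-\partial_t^2$ is symmetric, the time derivative of the left side is $\tau^{-1}\operatorname{Im}\int Lv_\tau\cdot\overline{v_\tau}\dd x=O(\tau^{-2})$. So $\omega$ is constant. Multiply the amplitudes by a constant to make $\omega=1$. Then (i) follows by dominated convergence.
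\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
In normal coordinates, $\exp_xv-x-v$ vanishes at $x=0$, and vanishes to second order at $v=0$. By Taylor's formula it is a combination of the monomials $x_iv_jv_l$ with smooth coefficients. The substitution $(x,v)\mapsto(Dy,Dv)$ gains at least $\epsilon^3$ in each monomial, while $\|D^{-1}\|=\epsilon^{-3}$. The same reasoning applies to $\exp_x^{-1}$. Hence $X$ and its inverse $v=V(y,y')$ in the second variable have the form
\begin{align*}
X(y,v)&=y+v+\sum y_iv_jv_l\,X_{ijl}(y,v),\\
V(y,y')&=y'-y+\sum y_i(y'-y)_j(y'-y)_l\,V_{ijl}(y,y'),
\end{align*}
where the coefficients and their derivatives are bounded uniformly in $\epsilon$. Also, because $E(x,\theta,0)=I$,
\begin{equation}\label{E}
|\partial_x^{l'}\partial_v^l(E(x,v)-I)|\le C|v|^{1-l}\qquad(l+l'\le2).
\end{equation}
Put $u=f-\zeta f(0)$ and $\zeta_\varrho=\zeta(\cdot/\varrho)$. We apply $\mathcal A$ to the three terms of
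\[
f=\zeta f(0)+\zeta_\varrho u+(1-\zeta_\varrho)u .
\]

For the first two terms we differentiate under the integral defining $A_{k_j}$. As $k_j$ is locally integrable, $\mathcal A(\zeta f(0))=O(|f(0)|)$. For the second term, fix $\epsilon$ and let $\varrho\to0$. Since $u(0)=0$, the first derivatives of $\zeta_\varrho u$ are $O(1)$ and the second derivatives are $O(\varrho^{-1})$. If $u_1$ denotes the linear part of $u$ at $0$, it follows that
\[
\partial_{y_j}^2\big[E(Dy,Dv)(\zeta_\varrho u)(X(y,v))\big]_{y=0}=\partial_j^2(\zeta_\varrho u_1)(v)+O(1),
\]
with support in $|v|\le3\varrho$. The first summand is odd and $k_j$ is even. So $\mathcal A(\zeta_\varrho u)=O(\varrho)$.

For the third term, substitute $y'=X(y,v)$. The kernel of $A_{k_j}$ becomes $k_j(V)M$, where
\[
M(y,y')=E(Dy,DV)\det\partial_{y'}V .
\]
The function $(1-\zeta_\varrho)u$ vanishes near the vertex and the rim of $\mathcal C$, and $k_j$ is $C^3$ away from $0$ and vanishes for $|y_3|\ge r$. We may therefore differentiate the kernel, which gives
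\[
\mathcal A\big((1-\zeta_\varrho)u\big)=\int_{\mathcal C}(KI+H)(1-\zeta_\varrho)u\dd y',\qquad H=\sum_j\partial_{y_j}^2\big[k_j(V)M\big]_{y=0}-KI .
\]
Letting $\varrho\to0$ proves the formula.

It remains to bound $H$. At $y=0$, for $y'\in\mathcal C$ and $r=r(y')$, we have
\[
V=y',\qquad\partial_{y_j}V=-e_j+O(r^2),\qquad\partial_{y_j}^2V=O(r+r^2),
\]
where $e_j$ is the $j$th coordinate vector. The determinant in $M$ is the Jacobian of $\exp_x^{-1}$ at $x'$, evaluated at $(x,x')=(Dy,Dy')$. It has bounded derivatives and equals $1$ at $y=0$. So $M=O(1)$ and, by \eqref{E}, $\partial_y^l(M-I)=O(r^{1-l})$ for $l\le2$. Finally, each $k_j$ contains the factor $(1-s^2)_+^4$, so that $|\partial^lk_j|\le C\sqrt K\,r^{-l}$ for $l\le2$.

Expand $H$ by the chain rule. By \eqref{K}, the terms $(\partial_j^2k_j)I$ cancel $KI$. Grouping the others by the number of derivatives on $k_j$, we obtain
\[
|H|\le C\sqrt K\,\big(r^{-2}(r+r^2+r^4)+r^{-1}(1+r+r^2)+r^{-1}\big)\le C'\sqrt K\,(r^{-1}+r^2).\qedhere
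\]
\end{proof}

\end{document}
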